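\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{R}^{m\times n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\homo}{\mathrm{hom}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\gto}{\xrightarrow{\,\Gamma\,}}

\begin{document}
\title{A short proof of the local character of G-closure}
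\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} Babadjian and Barchiesi showed that the effective energy densities of mixtures of convex materials with $p$-growth ($p>1$) are exactly those which, at almost every point, are limits of periodically homogenized densities with the same volume fractions. We give a short and direct proof. The periodic cell problem lies between two problems on the same cube, one with prescribed mean gradient and one with affine boundary values. These two can be summed over adjacent cubes, so that a microstructure and its recovery sequences can be written down at once. No compactness or metrizability theorem for $\Gamma$-convergence is needed. The truncation lemma that adjusts the volume fractions also gives the inclusion that was missing in the nonconvex case.

\medskip
\noindent{\bf Keywords:} $G$-closure, homogenization, $\Gamma$-convergence, convexity, Lipschitz truncation.

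\medskip
\noindent{\bf 2020 M.S.C.:} 35B27, 49J45, 74Q05.
\end{minipage}
\end{center}

\bigskip
\tableofcontents

\section{Introduction}

\noindent Suppose that a few materials are available in given proportions, and that they may be arranged in space as finely and as irregularly as one likes. The \emph{$G$-closure problem} asks which macroscopic behaviors can be manufactured in this way. Explicit answers are rare, but a general principle narrows the search: point by point, and up to taking a closure, periodic arrangements are enough.

This principle goes back to {\sc Lurie} and {\sc Cherkaev} \cite{LC} and {\sc Tartar} \cite{T} for two isotropic conductors. The general linear case is an unpublished result of {\sc Dal Maso} and {\sc Kohn} (see \cite[Chapter~2]{A}), and {\sc Raitums} \cite{R} treated monotone operators. The variational version is due to {\sc Babadjian} and {\sc Barchiesi} \cite[Theorem~5.1]{BB}. Consider finitely many convex energies with $p$-growth, and let $G_\theta$ be the pointwise closure of the homogenized densities of their periodic mixtures in proportions $\theta$. Then $W^*$ is the effective density of a sequence of mixtures with limit proportions $\theta(x)$ if and only if
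\[
W^*(x,\cdot)\in G_{\theta(x)}\quad\text{for a.e. }x.
\]

The proof in \cite{BB} first reduces the question to homogeneous limits. This takes a blow-up lemma, the Lusin and Scorza-Dragoni theorems, a gluing of recovery sequences, and diagonal arguments based on the metrizability of $\Gamma$-convergence. The proportions are then adjusted by means of the $\Gamma$-compactness theorem and the Decomposition Lemma of \cite{FMP}, or else by a Meyers estimate \cite[Remark~5.3]{BB}. The same scheme was adapted to plates in \cite{BV}.

\vspace{5pt}
The proof given here uses none of these results. Call \emph{sample} a mixture that fills a cube, and attach to it two energies: the minimum with prescribed mean gradient, and the minimum with affine boundary values. When samples are laid side by side, any deformation is a competitor for the first problem in each cube, while the minimizers of the second fit together. Hence, if the two energies are close in each cube, both $\Gamma$-convergence inequalities follow by summation. Conversely, $\Gamma$-convergence forces the two energies together on small cubes. This is Theorem~\ref{local}, in which periodicity plays no part. The cell energy is squeezed between the two, so the theorem of \cite{BB} follows as soon as the proportions are made exact. One Lipschitz truncation does this. Beyond textbook facts on Sobolev spaces and convex functions, we only quote the periodic homogenization theorem, which underlies the definition of $G_\theta$, and two inequalities for the maximal function.

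The ingredients have a history. Comparing two boundary conditions on one sample is the idea behind the representative volumes of {\sc Hill} \cite{Hi} and the bounds of {\sc Huet} \cite{Hu}; for convex functionals it is central in the work of {\sc Armstrong} and {\sc Smart} \cite{AS}. The first half of Theorem~\ref{local} is close to the formulas of \cite{DMM,Gl}, which recover a $\Gamma$-limit from local minimum problems. Lipschitz truncation comes from \cite{AF}, and the choice of a good truncation level is a known device (see \cite{DMS}). Stability under perturbations of small measure is obtained from Meyers estimates in \cite{BDL}. From \cite{BB} we keep the norm \eqref{norm} and the way the phases are redistributed.

The nonconvex case was left open in \cite{BB} and is still described as open in \cite{BV}; a locality result at the identity is proved in \cite{GN}. As a by-product, our truncation lemma gives the inclusion that was missing there (Theorem~\ref{nonconvex}).

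\vspace{5pt}
Section~\ref{prelim} fixes the setting. Section~\ref{samples} characterizes effective densities by samples, and Section~\ref{convex} completes the proof of the main result, Theorem~\ref{main}. Section~\ref{beyond}, on which nothing else depends, deals with nonconvex materials.

\section{Notations and preliminaries}\label{prelim}

\noindent We fix $p\in(1,+\infty)$ and $\al\in(0,+\infty)^3$, and adopt these conventions:
\begin{itemize}
\item $\Om\subset\Rb^n$ is bounded and open, cubes are open with edges parallel to the axes, and $Q:=(0,1)^n$;
\item $|E|$ is the Lebesgue measure of $E$, $\fint_E$ is the average over $E$, and $\langle x\rangle$ is the componentwise fractional part of $x$;
\item $c$ is a constant depending only on $n,m,p,\al$; further dependences are shown by a subscript;
\item $\F(\al,p)$ is the set of continuous $f:\Mb\to[0,+\infty)$ with
\[
\al_1|\xi|^p-\al_2\le f(\xi)\le\al_3(1+|\xi|^p),
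\]
and $\K$ is the set of its convex elements;
\item $\F(\al,p,U)$ is the set of Carath\'eodory integrands with $f(x,\cdot)\in\F(\al,p)$ for a.e. $x\in U$; such an $f$ is called convex if $f(x,\cdot)\in\K$ a.e.;
\item $\Sigma:=\{\theta\in[0,1]^N:\sum_i\theta^{(i)}=1\}$, and $\X(U)$ is the set of measurable maps from $U$ to the vertices $e_1,\dots,e_N$ of $\Sigma$.
\end{itemize}
The phases $W^{(1)},\dots,W^{(N)}\in\F(\al,p)$ are given. The mixture $\chi\in\X(U)$ has density $W_\chi(x,\xi):=\sum_i\chi^{(i)}(x)W^{(i)}(\xi)$.

\subsection{$\Gamma$-convergence}

\begin{definition}\label{eff}
For $f_k,f\in\F(\al,p,U)$, we write $f_k\gto f$ on $U$ if, for each $u\in W^{1,p}(U;\Rb^m)$,
\[
\int_U f(x,\nabla u)\,dx\le\liminf_{k\to+\infty}\int_U f_k(x,\nabla u_k)\,dx
\quad\text{whenever }u_k\wto u\text{ in }W^{1,p}(U;\Rb^m)
\]
(\emph{liminf inequality}), and the integrals on the right converge to the one on the left for some such sequence (\emph{recovery sequence}). Both properties pass to subsequences. We call $W^*\in\F(\al,p,\Om)$ the \emph{effective energy density} of $\{\chi_k\}\subset\X(\Om)$ if $W_{\chi_k}\gto W^*$ on every open $U\subseteq\Om$.
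\end{definition}

\begin{remark}
The definition in \cite{BB} mentions only $U=\Om$, and convergence on subsets with the same density is then used through \cite[Remark~2.2~(iii)]{BB}. It has to be part of the definition, because a functional on $\Om$ does not determine its density. Indeed, let all phases equal $W(\xi)=1+|\xi|^p$, and let $a\not\equiv0$ satisfy $|a|\le1$ and $\int_\Om a\,dx=0$. Then $W_{\chi_k}\gto W+a(x)$ on $\Om$, whereas periodic mixtures only produce $W$. This convention excludes no limit functional: by \cite[Theorem~12.5]{BD}, every $\Gamma$-limit on $\Om$ has a density that is effective, in the above sense, for a subsequence.
\end{remark}

\subsection{Periodic homogenization}

\noindent For $f\in\F(\al,p,Q)$ and integers $j\ge1$, put $f^{[j]}(x,\xi):=f(\langle jx\rangle,\xi)$ and
\[
f_\cell(\xi):=\inf_{\phi\in W^{1,p}_\per(Q;\Rb^m)}\int_Q f(x,\xi+\nabla\phi)\,dx,
\qquad f_\homo(\xi):=\inf_{j\ge1}\,(f^{[j]})_\cell(\xi).
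\]
The following result is classical (see \cite{Ma,Mu} or \cite[Chapter~14]{BD}).

\begin{theorem}\label{homog}
If $\chi\in\X(Q)$, the mixtures $\chi(\langle kx\rangle)$ converge weakly* to $\int_Q\chi\,dx$ and have effective energy density $(W_\chi)_\homo$. If the phases are convex, then $(W_\chi)_\homo=(W_\chi)_\cell\in\K$.
\end{theorem}

For $\theta\in\Sigma$ we set
\[
P_\theta:=\Big\{(W_\chi)_\homo:\ \chi\in\X(Q),\ \int_Q\chi\,dx=\theta\Big\},
\]
and we let $G_\theta$ be the set of pointwise limits of sequences in $P_\theta$.

\subsection{Convex integrands}

\noindent We measure distances in $\F(\al,p)$ with the norm
\begin{equation}\label{norm}
\|f\|:=\sup_{\xi\in\Mb}\frac{|f(\xi)|}{1+|\xi|^{p+1}}.
\end{equation}
This makes $\F(\al,p)$ bounded and separable, since it embeds isometrically in $C_0(\Mb)$.

Every $f\in\K$ satisfies $|f(\xi)-f(\zeta)|\le c(1+|\xi|+|\zeta|)^{p-1}|\xi-\zeta|$. By Ascoli's theorem, $\K$ is therefore compact, and pointwise convergence in $\K$ is the same as convergence in norm. By H\"older's inequality, if $f_k\in\F(\al,p,U)$ are convex and $v_k,w_k$ are bounded in $L^p(U;\Mb)$, then
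\begin{equation}\label{lip}
\|v_k-w_k\|_{L^p}\to0\quad\Longrightarrow\quad\int_U|f_k(x,v_k)-f_k(x,w_k)|\,dx\to0.
\end{equation}

For $g\in\K$ and $L>0$, let $g^L(\xi):=\inf_\zeta\{g(\zeta)+L|\xi-\zeta|\}$. This function is nonnegative, convex and $L$-Lipschitz, and it increases to $g$ as $L\to+\infty$. Moreover,
\begin{equation}\label{below}
h\ge g^L-c_L\|h-g\|\quad\text{on }\Mb,\text{ for every }h\in\F(\al,p).
\end{equation}
Indeed, since $p>1$, we have $g^L(\xi)\le\al_3+L|\xi|\le h(\xi)$ outside a ball of radius depending only on $L,\al,p$. Inside that ball, $g^L\le g\le h+c_L\|h-g\|$.

\section{Local description by samples}\label{samples}

\noindent In this section the phases are convex. Given a cube $C$ and a convex $f\in\F(\al,p,C)$, set
\begin{align*}
f_C^-(\xi)&:=\min\Big\{\fint_C f(x,\nabla v)\,dx:\ v\in W^{1,p}(C;\Rb^m),\ \fint_C\nabla v\,dx=\xi\Big\},\\
f_C^+(\xi)&:=\min\Big\{\fint_C f(x,\xi+\nabla\phi)\,dx:\ \phi\in W^{1,p}_0(C;\Rb^m)\Big\}.
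\end{align*}
The minima exist by the direct method. Both functions belong to $\K$: they inherit convexity from $f$, the lower bound follows from Jensen's inequality, and the upper bound from the linear competitor. Comparing the admissible classes gives
\begin{equation}\label{sandwich}
f_C^-\le f_C^+,\qquad\text{and}\qquad f_Q^-\le f_\cell\le f_Q^+\quad\text{when }C=Q.
\end{equation}

\begin{definition}
To a \emph{sample} $\chi\in\X(C)$ we attach the triple
\[
S(\chi,C):=\Big(\fint_C\chi\,dx,\ (W_\chi)_C^-,\ (W_\chi)_C^+\Big).
\]
We denote by $\Sa$ the closure of $\{S(\chi,C):\chi\in\X(C)\}$ in the compact space $\Sigma\times\K\times\K$. By translation and scaling, $\Sa$ does not depend on $C$. The distance $d$ between two triples is the sum of the distances between their entries.
\end{definition}

\begin{theorem}\label{local}
Let the phases be convex, $\theta\in L^\infty(\Om;\Sigma)$ and $W^*\in\F(\al,p,\Om)$. The following are equivalent:
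\begin{itemize}
\item[i)] $W^*$ is the effective energy density of a sequence $\{\chi_k\}\subset\X(\Om)$ with $\chi_k\wsto\theta$;
\item[ii)] $z(x):=\big(\theta(x),W^*(x,\cdot),W^*(x,\cdot)\big)\in\Sa$ for a.e. $x\in\Om$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $z$ takes values in a bounded separable metric space. Applying Lebesgue's theorem to its distances from the points of a countable dense set, we get, for a.e. $x\in\Om$,
\begin{equation}\label{leb}
\fint_C d\big(z(x),z(y)\big)\,dy\to0\quad\text{as the cube }C\ni x\text{ shrinks to }x.
\end{equation}
In both implications we write $f_k:=W_{\chi_k}$.

\medskip\noindent
\textbf{(i)$\Rightarrow$(ii).} Fix a cube $C\subseteq\Om$. Along a subsequence, $S(\chi_k,C)$ converges to a point $(\fint_C\theta,g_C^-,g_C^+)$ of $\Sa$. We claim that, for all $g\in\K$, $L>0$ and $\xi\in\Mb$,
\begin{equation}\label{bounds}
g^L(\xi)-c_L\fint_C\|W^*(y,\cdot)-g\|\,dy\ \le\ g_C^-(\xi)\ \le\ g_C^+(\xi)\ \le\ \fint_C W^*(y,\xi)\,dy.
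\end{equation}
The minimizers for $(f_k)_C^-(\xi)$, normalized to have zero mean, are bounded in $W^{1,p}$. If $v$ is a weak limit point, then $\fint_C\nabla v=\xi$, and the liminf inequality gives $g_C^-(\xi)\ge\fint_C W^*(y,\nabla v)\,dy$. The first inequality now follows from \eqref{below} and Jensen's inequality. The second comes from \eqref{sandwich}.

For the third, let $\xi y+\phi_k(y)$ be a recovery sequence for $y\mapsto\xi y$ on $C$, so that $\phi_k\to0$ in $L^p(C;\Rb^m)$. Test $(f_k)_C^+(\xi)$ with $\psi\phi_k$, where $\psi\in C_c^\infty(C;[0,1])$. Since
\[
\xi+\nabla(\psi\phi_k)=\psi\,(\xi+\nabla\phi_k)+(1-\psi)\,\xi+\phi_k\otimes\nabla\psi,
\]
\eqref{lip} and the convexity and nonnegativity of $f_k$ yield
\[
g_C^+(\xi)\le\fint_C W^*(y,\xi)\,dy+\al_3(1+|\xi|^p)\fint_C(1-\psi)\,dy.
\]
Letting $\psi$ increase to $1$ proves the claim.

The right-hand side of \eqref{bounds} is convex in $\xi$, as one sees by applying the liminf inequality to a convex combination of recovery sequences for two linear maps. So if $x$ satisfies \eqref{leb}, then $g:=W^*(x,\cdot)$ is a limit of convex functions and belongs to $\K$. Use this $g$ in \eqref{bounds}, let $C$ shrink to $x$, and then let $L\to+\infty$. We find that $g_C^\pm\to g$ pointwise, while $\fint_C\theta\to\theta(x)$. As $\Sa$ is closed, $z(x)\in\Sa$.

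\medskip\noindent
\textbf{(ii)$\Rightarrow$(i).} Note that $W^*$ is convex by (ii). For an open set $U\subseteq\Om$, let $\D_k(U)$ be the family of dyadic cubes of edge $2^{-k}$ contained in $U$, and let $U_k$ be their union, so that $|U\setminus U_k|\to0$. Let $E_kw$ equal the average of $w$ on each of these cubes, and $0$ on $U\setminus U_k$. The operator $E_k$ is symmetric, and $E_kw\to w$ in $L^q(U)$ for all $w\in L^q(U)$, $1\le q<+\infty$.

\medskip\noindent
\textbf{Step 1: the microstructure.} On each $C\in\D_k(\Om)$, let $\chi_k$ be a sample that minimizes
\[
\chi\mapsto\fint_C d\big(S(\chi,C),z(y)\big)\,dy
\]
to within $1/k$, and set $z_k=(\theta_k,g_k^-,g_k^+):=S(\chi_k,C)$ on $C$. On $\Om\setminus\Om_k$ put $\chi_k:=e_1$ and $z_k:=(e_1,W^{(1)},W^{(1)})$. If $x\in C$ and $z(x)\in\Sa$, the above infimum is at most $\fint_C d(z(x),z(y))\,dy$. The triangle inequality then gives
\[
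d\big(z_k(x),z(x)\big)\le2\fint_C d\big(z(x),z(y)\big)\,dy+\frac1k.
\]
By \eqref{leb}, $d(z_k,z)\to0$ a.e., and hence in $L^1(\Om)$. The function $\chi_k-\theta_k$ has zero mean on each cube, so for $\varphi\in L^1(\Om)$
\[
\int_\Om(\chi_k-\theta_k)\,\varphi\,dx=\int_\Om(\chi_k-\theta_k)(\varphi-E_k\varphi)\,dx\to0.
\]
Thus $\chi_k\wsto\theta$. We now fix $U$ and $u\in W^{1,p}(U;\Rb^m)$.

\medskip\noindent
\textbf{Step 2: the liminf inequality.} Let $u_k\wto u$ in $W^{1,p}(U;\Rb^m)$, and put $w_k:=E_k\nabla u_k$. By the symmetry of $E_k$, we have $w_k\wto\nabla u$ in $L^p$. In each cube $u_k$ is a competitor for $g_k^-(x,w_k)$. Using also \eqref{below}, we get
\begin{align*}
\int_U f_k(x,\nabla u_k)\,dx&\ge\int_{U_k}g_k^-(x,w_k)\,dx\\
&\ge\int_U(W^*)^L(x,w_k)\,dx-c_L\int_U d(z_k,z)\,dx-\al_3|U\setminus U_k|.
\end{align*}
The last two terms tend to $0$. The functional $w\mapsto\int_U(W^*)^L(x,w)\,dx$ is convex and continuous on $L^p$, hence weakly lower semicontinuous. Let $k\to+\infty$, and conclude by monotone convergence as $L\to+\infty$.

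\medskip\noindent
\textbf{Step 3: the recovery sequence.} This time put $w_k:=E_k\nabla u$, so that $w_k\to\nabla u$ in $L^p$. On each $C\in\D_k(U)$, let $\phi_k\in W^{1,p}_0(C;\Rb^m)$ be a minimizer for $(f_k)_C^+(w_k|_C)$, and set $\phi_k:=0$ elsewhere. Then $\phi_k\in W^{1,p}_0(U;\Rb^m)$ and
\begin{equation}\label{rec}
\int_U f_k(x,w_k+\nabla\phi_k)\,dx=\int_U g_k^+(x,w_k)\,dx+O(|U\setminus U_k|).
\end{equation}
By coercivity, $\nabla\phi_k$ is bounded in $L^p$. Poincar\'e's inequality on each cube gives $\|\phi_k\|_{L^p}\le c\,2^{-k}\|\nabla\phi_k\|_{L^p}$, so $u+\phi_k\wto u$. By \eqref{lip} we may replace $w_k$ with $\nabla u$ on both sides of \eqref{rec}, up to a vanishing error. Dominated convergence finally gives
\[
\lim_{k\to+\infty}\int_U f_k(x,\nabla u+\nabla\phi_k)\,dx=\lim_{k\to+\infty}\int_U g_k^+(x,\nabla u)\,dx=\int_U W^*(x,\nabla u)\,dx.\qedhere
\]
\end{proof}

\section{G-closure in the convex case}\label{convex}

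\noindent Samples have only approximately the right proportions, while $P_\theta$ requires exact ones. The next lemma, which does not use convexity, bridges this gap.

Let $\phi\in W^{1,p}_\per(Q;\Rb^m)$ and let $M(x):=\sup_{r>0}\fint_{B_r(x)}|\nabla\phi|\,dy$. We recall that
\begin{equation}\label{max}
\|M\|_{L^p(Q)}\le c\,\|\nabla\phi\|_{L^p(Q)},\qquad|\phi(x)-\phi(y)|\le c_0|x-y|\big(M(x)+M(y)\big),
\end{equation}
for all Lebesgue points $x,y\in\Rb^n$ of $\phi$, with $c_0=c_0(n,m)$. The first inequality is the Hardy--Littlewood theorem; radii $r\ge1$ contribute at most $c\int_Q|\nabla\phi|$. For the second, see \cite{AF,BH}.

\begin{lemma}\label{trunc}
Let $f,h\in\F(\al,p,Q)$ coincide for $x$ outside a measurable set $E\subseteq Q$, and let $\xi\in\Mb$ and $\Lambda\ge3$. There is a $Q$-periodic Lipschitz map $\varphi$ with $|\nabla\varphi|\le c\Lambda$ and
\[
\int_Q h(x,\xi+\nabla\varphi)\,dx\le f_\cell(\xi)+c_\xi\Big(\frac1{\log\Lambda}+\Lambda^p|E|\Big).
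\]
In particular, by symmetry,
\begin{equation}\label{stab}
|h_\cell(\xi)-f_\cell(\xi)|\le c_\xi\Big(\frac1{\log\Lambda}+\Lambda^p|E|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ attain $f_\cell(\xi)$ to within $1/\log\Lambda$. By coercivity and \eqref{max},
\[
\int_1^\Lambda\lambda^p\,|Q\cap\{M>\lambda\}|\,\frac{d\lambda}{\lambda}\le\frac1p\int_Q M^p\,dx\le c_\xi.
\]
Hence some $\lambda\in[1,\Lambda]$ satisfies $\lambda^p|Q\cap\{M>\lambda\}|\le c_\xi/\log\Lambda$. Let $A$ be the periodic set of Lebesgue points of $\phi$ at which $M\le\lambda$. By \eqref{max}, $\phi$ is $2c_0\lambda$-Lipschitz on $A$. The formula
\[
\varphi_i(x):=\inf_{y\in A}\{\phi_i(y)+2c_0\lambda|x-y|\},\qquad i=1,\dots,m,
\]
extends $\phi|_A$ to a periodic map with $|\nabla\varphi|\le c\lambda$ (take $\varphi=0$ if $A$ is empty). Almost everywhere in $(Q\cap A)\setminus E$ we have $h(x,\xi+\nabla\varphi)=f(x,\xi+\nabla\phi)$. In the rest of $Q$, the first quantity is at most $c_\xi\lambda^p$ and the second is nonnegative. Therefore
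\[
\int_Q h(x,\xi+\nabla\varphi)\,dx\le\int_Q f(x,\xi+\nabla\phi)\,dx+c_\xi\lambda^p\big(|Q\setminus A|+|E|\big),
\]
and the choice of $\lambda$ completes the proof.
\end{proof}

We can now prove the theorem of Babadjian and Barchiesi.

\begin{theorem}\label{main}
Let $W^{(1)},\dots,W^{(N)}\in\F(\al,p)$ be convex, $\theta\in L^\infty(\Om;\Sigma)$ and $W^*\in\F(\al,p,\Om)$. The following are equivalent:
\begin{itemize}
\item[i)] $W^*$ is the effective energy density of a sequence $\{\chi_k\}\subset\X(\Om)$ with $\chi_k\wsto\theta$ in $L^\infty(\Om;\Rb^N)$;
\item[ii)] $W^*(x,\cdot)\in G_{\theta(x)}$ for a.e. $x\in\Om$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{local}, it is enough to check, for a constant $\theta\in\Sigma$, that $g\in G_\theta$ if and only if $(\theta,g,g)\in\Sa$.

If $g\in P_\theta$, then $(\theta,g,g)\in\Sa$ by Theorem~\ref{homog} and by Theorem~\ref{local} with $\Om=Q$. This extends to $g\in G_\theta$ because $\Sa$ is closed.

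Conversely, let $S(\chi_k,Q)\to(\theta,g,g)$. Then $(W_{\chi_k})_\cell\to g$ by \eqref{sandwich}. From each phase of $\chi_k$ whose volume exceeds $\theta^{(i)}$, remove a set whose measure is the excess, and share these sets among the phases in deficit. This produces $\tilde\chi_k\in\X(Q)$ with $\int_Q\tilde\chi_k\,dx=\theta$ and $|\{\tilde\chi_k\ne\chi_k\}|\to0$. Apply \eqref{stab}, letting $k\to+\infty$ and then $\Lambda\to+\infty$. The functions $(W_{\tilde\chi_k})_\cell\in P_\theta$ converge pointwise to $g$, so $g\in G_\theta$.
\end{proof}

\section{G-closure in the nonconvex case}\label{beyond}

\noindent Without convexity $f_\homo$ can be smaller than $f_\cell$ (see \cite{Mu}), and one has to control deformations whose period covers arbitrarily many cells. This is possible because the constants in Lemma~\ref{trunc} do not depend on the integrand.

\begin{theorem}\label{nonconvex}
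Let $W^{(1)},\dots,W^{(N)}\in\F(\al,p)$ be arbitrary. Suppose that $\{\chi_k\}\subset\X(Q)$ has an effective energy density $g$ independent of $x$, and that $\int_Q\chi_k\,dx\to\theta$. Then $(W_{\chi_k})_\homo\to g$ pointwise, and $g\in G_\theta$.
\end{theorem}

\begin{proof}
Put $f_k:=W_{\chi_k}$. We use two standard facts. First, $g$ is quasiconvex, being the density of a weakly lower semicontinuous functional \cite{AF}; thus $g(\xi)$ is at most the mean of $g(\xi+\nabla\varphi)$ for every periodic Lipschitz map $\varphi$. Second, recovery sequences can be chosen with the boundary values of their limit \cite[Proposition~11.7]{BD}. The latter gives $\limsup_k(f_k)_\homo\le\limsup_k(f_k)_\cell\le g$.

\medskip\noindent
\textbf{Step 1.} Let $K,\e>0$. We claim that, for $k$ large, every $v$ with $|\nabla v|\le K$ on $Q$ admits a Lipschitz map $w$, equal to $v$ near $\partial Q$, such that
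\[
\int_Q g(\nabla w)\,dx\le\int_Q f_k(x,\nabla v)\,dx+\e.
\]
Otherwise there are counterexamples $v_k$ along a subsequence. After adding constants and extracting again, they converge uniformly and weakly* in $W^{1,\infty}$ to some $v$. Choose $\psi\in C_c^\infty(Q;[0,1])$ with $\al_3(1+(K+1)^p)\,|Q\cap\{\psi\ne1\}|\le\e/2$, and set $w_k:=\psi v+(1-\psi)v_k$. For $k$ large we have $|\nabla w_k|\le K+1$ and, by the liminf inequality,
\[
\int_Q g(\nabla w_k)\,dx\le\int_Q g(\nabla v)\,dx+\frac\e2\le\int_Q f_k(x,\nabla v_k)\,dx+\e.
\]
This is a contradiction.

\medskip\noindent
\textbf{Step 2.} Fix $\xi$ and $\e$. Apply Lemma~\ref{trunc} to $f=h=f_k^{[j]}$ with $E=\emptyset$ and $\Lambda$ large, and rescale. We obtain a constant $K$, independent of $j$ and $k$, and a $jQ$-periodic map $\varphi$ with
\[
|\xi+\nabla\varphi|\le K,\qquad\fint_{jQ}f_k(\langle x\rangle,\xi+\nabla\varphi)\,dx\le(f_k^{[j]})_\cell(\xi)+\e.
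\]
Modify $\xi x+\varphi(x)$ according to Step~1 in each of the $j^n$ unit cubes. The result is $\xi x$ plus a $jQ$-periodic Lipschitz map. By quasiconvexity, $g(\xi)\le(f_k^{[j]})_\cell(\xi)+2\e$ for all $j$, as soon as $k$ exceeds a threshold depending only on $K$ and $\e$. Hence $(f_k)_\homo\to g$.

Finally, define $\tilde\chi_k$ as in the proof of Theorem~\ref{main}. Estimate \eqref{stab} applies to $f^{[j]}$ and $h^{[j]}$ with the same right-hand side for all $j$, so it holds for $f_\homo$ and $h_\homo$. Thus $(W_{\tilde\chi_k})_\homo\to g$, and $g\in G_\theta$.
\end{proof}

\begin{remark}
For arbitrary phases, \cite[Theorem~3.5]{BB} states that condition (i) of Theorem~\ref{main} holds if and only if, for a.e. $x$, the function $W^*(x,\cdot)$ is the effective density of a sequence in $\X(Q)$ converging weakly* to the constant $\theta(x)$. By \cite[Section~5]{BB}, every element of $G_{\theta(x)}$ is of this kind. (To comply with Definition~\ref{eff}, the diagonal arguments there are run on all dyadic cubes at once.) Theorem~\ref{nonconvex} is the reverse inclusion. Together with these two results, it shows that Theorem~\ref{main} remains true without convexity.
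\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} {\sc E. Acerbi, N. Fusco}: Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} {\bf 86} (1984), 125--145.

\bibitem{A} {\sc G. Allaire}: {\it Shape optimization by the homogenization method}, Springer, New York, 2002.

\bibitem{AS} {\sc S. N. Armstrong, C. K. Smart}: Quantitative stochastic homogenization of convex integral functionals, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 49} (2016), 423--481.

\bibitem{BB} {\sc J.-F. Babadjian, M. Barchiesi}: A variational approach to the local character of $G$-closure: the convex case, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 351--373. Statement numbers refer to arXiv:math/0703419.

\bibitem{BH} {\sc B. Bojarski, P. Haj\l asz}: Pointwise inequalities for Sobolev functions and some applications, {\it Studia Math.} {\bf 106} (1993), 77--92.

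\bibitem{BDL} {\sc A. Braides, G. Dal Maso, C. Le Bris}: A closure theorem for $\Gamma$-convergence and $H$-convergence with applications to non-periodic homogenization, {\it Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} {\bf 43} (2026), 239--271.

\bibitem{BD} {\sc A. Braides, A. Defranceschi}: {\it Homogenization of multiple integrals}, Oxford University Press, 1998.

\bibitem{BV} {\sc M. Bukal, I. Vel\v ci\'c}: On the simultaneous homogenization and dimension reduction in elasticity and locality of $\Gamma$-closure, arXiv:1508.05979.

\bibitem{DMM} {\sc G. Dal Maso, L. Modica}: Integral functionals determined by their minima, {\it Rend. Sem. Mat. Univ. Padova} {\bf 76} (1986), 255--267.

\bibitem{DMS} {\sc L. Diening, J. M\'alek, M. Steinhauer}: On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, {\it ESAIM Control Optim. Calc. Var.} {\bf 14} (2008), 211--232.

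\bibitem{FMP} {\sc I. Fonseca, S. M\"uller, P. Pedregal}: Analysis of concentration and oscillation effects generated by gradients, {\it SIAM J. Math. Anal.} {\bf 29} (1998), 736--756.

\bibitem{Gl} {\sc A. Gloria}: An analytical framework for the numerical homogenization of monotone elliptic operators and quasiconvex energies, {\it Multiscale Model. Simul.} {\bf 5} (2006), 996--1043.

\bibitem{GN} {\sc A. Gloria, S. Neukamm}: Commutability of homogenization and linearization at identity in finite elasticity and applications, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28} (2011), 941--964.

\bibitem{Hi} {\sc R. Hill}: Elastic properties of reinforced solids: some theoretical principles, {\it J. Mech. Phys. Solids} {\bf 11} (1963), 357--372.

\bibitem{Hu} {\sc C. Huet}: Application of variational concepts to size effects in elastic heterogeneous bodies, {\it J. Mech. Phys. Solids} {\bf 38} (1990), 813--841.

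\bibitem{LC} {\sc K. A. Lurie, A. V. Cherkaev}: Exact estimates of the conductivity of a binary mixture of isotropic materials, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 104} (1986), 21--38.

\bibitem{Ma} {\sc P. Marcellini}: Periodic solutions and homogenization of non linear variational problems, {\it Ann. Mat. Pura Appl.} {\bf 117} (1978), 139--152.

\bibitem{Mu} {\sc S. M\"uller}: Homogenization of nonconvex integral functionals and cellular elastic materials, {\it Arch. Rational Mech. Anal.} {\bf 99} (1987), 189--212.

\bibitem{R} {\sc U. Raitums}: On the local representation of $G$-closure, {\it Arch. Ration. Mech. Anal.} {\bf 158} (2001), 213--234.

\bibitem{T} {\sc L. Tartar}: Estimations fines des coefficients homog\'en\'eis\'es, in {\it Ennio De Giorgi Colloquium}, Res. Notes in Math. 125, Pitman, 1985, 168--187.

\end{thebibliography}

\end{document}
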